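\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Db}{\mathbf{D}^b}

\begin{document}

\title[Characterizations of hereditary triangulated categories]{A short proof of the characterizations of hereditary triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Ringel characterized the bounded derived categories of hereditary abelian categories by means of a full subcategory, and by means of paths. Hubery showed that the resulting equivalence is always a triangle equivalence. We give a short proof of these results. The triangle equivalence comes from one induction on the width of the long exact cohomology sequence, and the characterization by paths comes from a degree function on indecomposable objects.
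\end{abstract}

\maketitle

\section{Introduction}

In the bounded derived category of a hereditary abelian category, every complex is isomorphic to the direct sum of its shifted cohomology objects. A triangulated category is called \emph{hereditary} in \cite{CR} if it admits an equivalence with such a derived category which is compatible with translations.

Chen and Ringel give two ways to recognize these categories. The first asks for a subcategory without negative extensions whose shifts yield all objects by taking direct sums \cite[Theorem 2.3]{CR}. The second applies to blocks, and asks for indecomposable objects $X$ and $Y$ such that no path leads from $Y$ to $X$ \cite[Theorem 5.1]{CR}. The delicate point is to obtain a \emph{triangle} equivalence. For algebraic triangulated categories this is \cite[Theorem 3.3]{CR}, which rests on the realization functor of \cite{Bei}; a deduction from \cite{KV}, due to van Roosmalen, is recorded in \cite[Section 4]{Hu}. Hubery \cite{Hu} proved it for all triangulated categories directly from the axioms, and he also shortened the discussion of paths. His is the simplest complete treatment known to us.

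Our purpose is to give a simpler proof of all three theorems, with no algebraicity assumption; see Theorems \ref{thm:A}, \ref{thm:tri} and \ref{thm:B}. The main new step is to take an exact triangle and remove the last nonzero term of its long exact cohomology sequence. The octahedral axiom then produces two triangles which determine the given one. The first has a shorter cohomology sequence, and the second is, up to a trivial summand, a rotated short exact sequence. Hence a single induction suffices, and its base case is immediate. Apart from the elementary theory of triangulated categories and $t$-structures, we quote only the textbook facts (F1) and (F2) below.

Section 2 treats the first characterization, and Section 3 the triangle equivalence. Section 4 treats paths and ends with the application to piecewise hereditary algebras. The closing remarks compare each step with the earlier proofs.

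\section{The characterization by a subcategory}

Throughout, $\cD$ is a triangulated category with translation $[1]$. Subcategories are full and closed under isomorphisms, and $\add\mathcal{S}$ consists of the finite direct sums of objects in $\mathcal{S}$. A \emph{triangle} is any diagram $X\to Y\to Z\to X[1]$, exact or not. An additive functor $F$ \emph{commutes with translations} if it is equipped with a natural isomorphism $F\circ[1]\simeq[1]\circ F$. We use this isomorphism tacitly to apply $F$ to triangles.

\subsection{Preliminaries on $t$-structures}

We use the notation of \cite[Section 1.3]{BBD} for $t$-structures, and we write $\Ext^n_\cA$ for the Yoneda extension groups of an abelian category $\cA$. The category $\cA$ is \emph{hereditary} if these vanish for $n\geq2$. We need two facts; see \cite[Th\'eor\`eme 1.3.6 and Remarque 3.1.17]{BBD} and \cite[Chapitre III, \S3]{Ver}.
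\begin{enumerate}
\item[(F1)] The heart $\cA$ of a $t$-structure on $\cD$ is abelian. Each short exact sequence $\xi\colon 0\to A\to E\to B\to0$ in $\cA$ extends uniquely to an exact triangle
$$A\longrightarrow E\longrightarrow B\xrightarrow{\delta(\xi)}A[1],$$
and every exact triangle with its three terms in $\cA$ arises in this way. The map $\delta\colon\Ext^1_\cA(B,A)\to\Hom_\cD(B,A[1])$ is an isomorphism of bifunctors.
\item[(F2)] Any abelian category $\cA$ is the heart of the standard bounded $t$-structure on $\Db(\cA)$, and $\Hom_{\Db(\cA)}(B,A[n])\simeq\Ext^n_\cA(B,A)$ for $A,B\in\cA$ and $n\geq 1$.
\end{enumerate}

A $t$-structure with heart $\cA$ is \emph{hereditary} if it is bounded and $\Hom_\cD(\cA,\cA[n])=0$ for $n\geq2$. We include the proof of the next well-known lemma; compare \cite[Section 6]{Kel} and \cite[Lemma 2.1]{CR}.

\begin{lem}\label{lem:split}
If $\cA$ is the heart of a hereditary $t$-structure on $\cD$, then $\cA$ is hereditary and $\cD=\add(\bigcup_{n\in\bZ}\cA[n])$.
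\end{lem}

\begin{proof}
An element of $\Ext^2_\cA(B,A)$ is a product $\eta\xi$, where $\xi\in\Ext^1_\cA(B,I)$ and $\eta$ is the class of a sequence $0\to A\to E\xrightarrow{p}I\to0$. As $\Hom_\cD(B,A[2])=0$, the morphism $\delta(\xi)$ factors through $p[1]$. Hence $\xi=p\xi'$ for some $\xi'\in\Ext^1_\cA(B,E)$, and $\eta\xi=(\eta p)\xi'=0$. Thus $\Ext^2_\cA$ vanishes, and so do the higher extension groups.

We show by induction on $n-m$ that any $X\in\cD^{\geq m}\cap\cD^{\leq n}$ has the form $\bigoplus_{m\leq i\leq n}A_i[-i]$ with $A_i\in\cA$. This is clear for $n=m$. For $n>m$, consider the exact triangle
$$\tau_{\leq n-1}X\longrightarrow X\longrightarrow H^n(X)[-n]\longrightarrow(\tau_{\leq n-1}X)[1].$$
By induction, its last morphism lies in a sum of groups $\Hom_\cD(H^n(X),A_i[n-i+1])$ with $i<n$. These groups vanish, so the triangle splits.
\end{proof}

\subsection{The first characterization}

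The next observation serves both characterizations. No object in it needs to be indecomposable.

\begin{lem}\label{lem:cone}
Let $X\xrightarrow{u}Y\xrightarrow{v}C\xrightarrow{w}X[1]$ be an exact triangle with $u\neq0$, and let $C=\bigoplus_iC_i$ be a finite decomposition. Then $\Hom_\cD(Y,X)\neq0$, or there is an index $i$ for which both $\Hom_\cD(Y,C_i)$ and $\Hom_\cD(C_i,X[1])$ are nonzero.
\end{lem}

\begin{proof}
Suppose that there is no such index. Let $e\colon C\to C$ be the projection onto the sum of those $C_i$ with $\Hom_\cD(Y,C_i)\neq0$. Then $ev=v$ and $we=0$. The latter gives $e=vs$ for some $s\colon C\to Y$. Now $v(1-sv)=0$, so $1-sv=ut$ for some $t\colon Y\to X$. Since $vu=0$, we get $u=utu$, whence $t\neq0$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{CR}}]\label{thm:A}
For an additive subcategory $\cA$ of $\cD$, the three conditions below are equivalent.
\begin{enumerate}
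\item $\cA$ is the heart of a hereditary $t$-structure on $\cD$.
\item $\Hom_\cD(\cA,\cA[m])=0$ for all $m<0$, and $\cD=\add(\bigcup_{n\in\bZ}\cA[n])$.
\item $\cA$ is a hereditary abelian category, and its inclusion into $\cD$ extends to an equivalence $F\colon\Db(\cA)\to\cD$ commuting with translations.
\end{enumerate}
When they hold, $F$ can be chosen to take every exact triangle with its three terms in $\cA$ to an exact triangle.
\end{thm}

\begin{proof}
Lemma \ref{lem:split} gives ``$(1)\Rightarrow(2)$''. For ``$(3)\Rightarrow(2)$'', note that $\cA\subseteq\Db(\cA)$ satisfies (1) by (F2), hence (2), and that $F$ transports condition (2) to $\cD$.

For ``$(2)\Rightarrow(1)$'', the subcategories $\cD^{\leq0}=\add(\bigcup_{n\geq0}\cA[n])$ and $\cD^{\geq0}=\add(\bigcup_{n\leq0}\cA[n])$ form a bounded $t$-structure with split truncation triangles. An object of $\cD^{\leq0}$ has the form $A\oplus X$ with $A\in\cA$ and $X\in\cD^{\leq-1}$. If it also lies in $\cD^{\geq0}$, then the inclusion of $X$ vanishes. So the heart is $\cA$. Now let $u\colon A\to B[n]$ with $A,B\in\cA$ and $n\geq2$, and write its cone as $\bigoplus_iC_i$ with $C_i\in\cA[i]$. We have $\Hom_\cD(B[n],A)=0$. Moreover, $\Hom_\cD(B[n],C_i)=0$ for $i\leq1$, and $\Hom_\cD(C_i,A[1])=0$ for $i\geq2$. Hence $u=0$ by Lemma \ref{lem:cone}.

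For ``$(1)\Rightarrow(3)$'', we use a category $\cR$ which depends only on the abelian category $\cA$. Its objects are the families $(A_n)_{n\in\bZ}$ of objects in $\cA$, almost all zero. A morphism $(A_n)\to(B_n)$ is a family of pairs $(f_n,\xi_n)$ with $f_n\in\Hom_\cA(A_n,B_n)$ and $\xi_n\in\Ext^1_\cA(A_n,B_{n+1})$. Composition is given by
$$(g_n,\eta_n)\circ(f_n,\xi_n)=(g_nf_n,\;\eta_nf_n+g_{n+1}\xi_n),$$
and translation by the reindexing $(A_n)\mapsto(A_{n-1})$. We identify $\cA$ with the families concentrated at $n=0$. Define
$$\Phi_\cD\colon\cR\longrightarrow\cD,\qquad(A_n)\longmapsto\bigoplus_nA_n[n],$$
by sending $(f_n,\xi_n)$ to the matrix with entries $f_n[n]$ and $\delta(\xi_n)[n]$. By (F1) and the vanishing of $\Hom_\cD(\cA,\cA[n])$ for $n\neq0,1$, this is a fully faithful functor. It commutes with translations, and it is dense by Lemma \ref{lem:split}.

By Lemma \ref{lem:split} and (F2), the category $\cA$ is hereditary and the same construction applies to $\Db(\cA)$. Let $F$ be the composite of $\Phi_\cD$ with a quasi-inverse of $\Phi_{\Db(\cA)}$, chosen to be the identity on $\cA$. Then $F$ commutes with translations, and there is an isomorphism $F\Phi_{\Db(\cA)}\simeq\Phi_\cD$ compatible with them. This proves (3).

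Finally, a short exact sequence $\xi\colon0\to A\to E\to B\to0$ defines a triangle $A\to E\to B\xrightarrow{(0,\xi)}A[1]$ in $\cR$. Each of $\Phi_{\Db(\cA)}$ and $\Phi_\cD$ sends it to the exact triangle attached to $\xi$ by (F1). The last assertion follows.
\end{proof}

Thus $\cD$ is hereditary exactly when it has a subcategory $\cA$ as in Theorem \ref{thm:A}.

\section{The exactness of the equivalence}

We now show that the functor $F$ just constructed preserves all exact triangles.

\subsection{A criterion for triangle functors}

The proof of the following criterion occupies the next subsection.

\begin{prop}\label{prop:exact}
Let $\cA$ be the heart of a hereditary $t$-structure on $\cD$. Let $\cT$ be any triangulated category, and $F\colon\cD\to\cT$ an additive functor commuting with translations. Suppose that
\begin{enumerate}
\item[(a)] $\Hom_\cT(FA,(FB)[m])=0$ for $A,B\in\cA$ and $m<0$;
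\item[(b)] $F$ takes every exact triangle with its three terms in $\cA$ to an exact triangle.
\end{enumerate}
Then $F$ is a triangle functor.
\end{prop}

The equivalence $\Db(\cA)\to\cD$ of Theorem \ref{thm:A} satisfies (a) and (b) for the standard $t$-structure on $\Db(\cA)$. This gives \cite[Theorem 3.3]{CR} in the stronger form of \cite[Corollary 1.2]{Hu}.

\begin{thm}\label{thm:tri}
Under the conditions of Theorem \ref{thm:A}, the inclusion of $\cA$ extends to a triangle equivalence $\Db(\cA)\to\cD$. \hfill$\square$
\end{thm}

\begin{rem}
The criterion does not require $F$ to be full or faithful. Suppose that the heart $\cA$ of an arbitrary $t$-structure on $\cT$ is hereditary as an abelian category. For composable extension classes $\eta$ and $\xi$, the vanishing of $\Ext^2_\cA$ lets us write $\xi=p\xi'$, where $p$ is the epimorphism in $\eta$. Hence
$$\delta(\eta)[1]\circ\delta(\xi)=(\delta(\eta)p)[1]\circ\delta(\xi')=0,$$
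and the formula for $\Phi_\cT\colon\cR\to\cT$ still defines a functor. By Proposition \ref{prop:exact}, the inclusion of $\cA$ extends to a triangle functor $\Db(\cA)\to\cT$, even if $\Hom_\cT(\cA,\cA[n])\neq0$ for some $n\geq2$.
\end{rem}

\subsection{Removing one cohomology object}

We first recover an exact triangle from two others. The lemma holds in any triangulated category. It is a variant of the Key Lemma in \cite[Section 5]{Hu}; compare also the homotopy cartesian squares of \cite[Section 1.4]{Nee}.

\begin{lem}\label{lem:glue}
Consider a triangle $\Delta$ and an exact triangle $\Delta'$ of the form
\begin{align*}
\Delta\colon&\quad X\xrightarrow{\binom{u}{v}}Y\oplus B\xrightarrow{(g,\,e)}Z\xrightarrow{\;h\;}X[1],\\
\Delta'\colon&\quad X\xrightarrow{\;u\;}Y\xrightarrow{\;c\;}W\xrightarrow{\;a\;}X[1].
\end{align*}
\begin{enumerate}
\item If $\Delta$ is exact, there is a morphism $d\colon Z\to W$ such that $dg=c$, $ad=h$, and the triangle
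$$\Delta''\colon\quad B\xrightarrow{\;e\;}Z\xrightarrow{\;d\;}W\xrightarrow{-v[1]a}B[1]$$
is exact.
\item Conversely, if such a morphism $d$ exists and $\Hom(Y,B)=0$, then $\Delta$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
Put $f=\binom{u}{v}$. Let $p\colon Y\oplus B\to Y$ be the projection and $i\colon B\to Y\oplus B$ the inclusion.

(1) The octahedral axiom for $u=pf$ provides a commutative diagram
$$\xymatrix@C=3.2em{
X\ar[r]^-{f}\ar@{=}[d]&Y\oplus B\ar[r]^-{(g,\,e)}\ar[d]^{p}&Z\ar[r]^-{h}\ar[d]^{d}&X[1]\ar@{=}[d]\\
X\ar[r]^-{u}\ar[d]^{f}&Y\ar[r]^-{c}\ar@{=}[d]&W\ar[r]^-{a}\ar[d]^{b}&X[1]\ar[d]^{f[1]}\\
Y\oplus B\ar[r]^-{p}&Y\ar[r]^-{0}&B[1]\ar[r]^-{-i[1]}&(Y\oplus B)[1]
}$$
such that $Z\xrightarrow{d}W\xrightarrow{b}B[1]\xrightarrow{-e[1]}Z[1]$ is exact. We read off $dg=c$, $ad=h$ and $b=-v[1]a$. Rotating backwards gives $\Delta''$.

(2) Complete $f$ to an exact triangle
$$X\xrightarrow{\;f\;}Y\oplus B\xrightarrow{(\tilde g,\,\tilde e)}\tilde Z\xrightarrow{\;\tilde h\;}X[1],$$
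and let $\tilde d\colon\tilde Z\to W$ be given by (1). The exact triangles $(\tilde e,\tilde d,-v[1]a)$ and $(e,d,-v[1]a)$ share their third morphism. So there is an isomorphism $\theta\colon\tilde Z\to Z$ with $\theta\tilde e=e$ and $d\theta=\tilde d$. Then
$$h\theta=ad\theta=a\tilde d=\tilde h\qquad\text{and}\qquad d(\theta\tilde g-g)=c-c=0.$$
By the second equality, $\theta\tilde g-g\colon Y\to Z$ factors through $e\colon B\to Z$. It therefore vanishes. Thus $(1,1,\theta)$ is an isomorphism from an exact triangle to $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Call an exact triangle in $\cD$ \emph{preserved} if its image under $F$ is exact. The preserved triangles are closed under isomorphisms, rotations in both directions and finite direct sums. They include the trivial triangles $0\to V\xrightarrow{1}V\to0$.

Let $\Delta\colon X\to Y\to Z\to X[1]$ be exact. By Lemma \ref{lem:split}, we may write $X=\bigoplus_nX_n[n]$ with $X_n\simeq H^{-n}(X)\in\cA$, and likewise for $Y$ and $Z$. List these objects in the order of the long exact cohomology sequence:
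\begin{equation}\label{equ:list}
\dots,\;X_1,\;Y_1,\;Z_1,\;X_0,\;Y_0,\;Z_0,\;X_{-1},\;\dots
\end{equation}
The \emph{width} of $\Delta$ is the number of positions in the smallest interval containing all nonzero entries. Rotating $\Delta$ merely moves the list by one position. We prove that $\Delta$ is preserved by induction on its width. If the width is at most three, some rotation of $\Delta$ has its three terms in $\cA$, and (b) applies.

Otherwise, rotate $\Delta$ until the last nonzero entry is $B=Y_0$. Then
$$Y=Y'\oplus B\quad\text{and}\quad Z=Z_1[1]\oplus Z',$$
where $Y'=\bigoplus_{n\geq1}Y_n[n]$ and $Z'=\bigoplus_{n\geq2}Z_n[n]$. Let $W$ be a cone of the component $X\to Y'$. By Lemma \ref{lem:glue}(1), we have exact triangles
$$\Delta'\colon X\to Y'\to W\to X[1]\qquad\text{and}\qquad\Delta''\colon B\xrightarrow{e}Z\xrightarrow{d}W\to B[1].$$
We claim that both are preserved.

The $t$-structure is hereditary, so $\Hom_\cD(B,Z')=0$. By (F1), we therefore have $e=\binom{\delta(\xi)}{0}$ for a short exact sequence $\xi\colon0\to Z_1\to E\to B\to0$ in $\cA$. An exact triangle is determined up to isomorphism by its first morphism. Hence $\Delta''$ is isomorphic to the direct sum of
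$$B\xrightarrow{\delta(\xi)}Z_1[1]\longrightarrow E[1]\longrightarrow B[1]\qquad\text{and}\qquad0\longrightarrow Z'\xrightarrow{\;1\;}Z'\longrightarrow0,$$
the first being the triangle of $\xi$ rotated twice. So $\Delta''$ is preserved by (b).

This also shows that $W\simeq E[1]\oplus Z'$. Consequently, the list of $\Delta'$ arises from \eqref{equ:list} by replacing the three entries
$$Z_1,\;X_0,\;B\qquad\text{with}\qquad E,\;X_0,\;0.$$
These are the last three positions of the interval defining the width of $\Delta$. Thus $\Delta'$ has smaller width, and it is preserved by induction. This proves the claim.

Since $F$ is additive and commutes with translations, the triangles $F\Delta$, $F\Delta'$ and $F\Delta''$ are related exactly as in Lemma \ref{lem:glue}, with $Fd$ in place of $d$. The last two are exact, and $\Hom_\cT(FY',FB)=0$ by (a). By Lemma \ref{lem:glue}(2), the triangle $F\Delta$ is exact.
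\end{proof}

\section{The characterization by paths}

In this section, all objects of $\cD$ are supposed to decompose into finitely many indecomposable summands. The decompositions need not be unique, and idempotents need not split.

\subsection{The degree function}

We use the terminology of \cite[Section 4]{CR}. The category $\cD$ is a \emph{block} if it is nonzero and is not the product of two nonzero triangulated subcategories. A \emph{path} from $U$ to $V$ is a sequence $U=U_0,\dots,U_r=V$ of indecomposable objects, with $r\geq0$, in which each step satisfies $\Hom_\cD(U_{i-1},U_i)\neq0$ or $U_i=U_{i-1}[1]$. We write $U\rightsquigarrow V$ if there is such a path. This relation is reflexive and transitive, and it is invariant under isomorphisms and under $[\pm1]$.

Fix an indecomposable object $Y$. For each indecomposable object $U$, put
$$\deg U=\sup\{n\in\bZ\mid Y[n]\rightsquigarrow U\}\in\bZ\cup\{\pm\infty\},$$
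with $\sup\emptyset=-\infty$. This is the analogue, for the translation functor, of the light cone distance which Berg and van Roosmalen \cite[Subsection 3.1]{BR} define using the Auslander--Reiten translation. Clearly $\deg Y\geq0$ and $\deg(U[1])=\deg U+1$, and the degree does not decrease along paths.

\begin{lem}\label{lem:deg}
If $U$ and $V$ are indecomposable and $\Hom_\cD(U,V)\neq0$, then
\begin{equation}\label{equ:deg}
\deg U\leq\deg V\leq\deg U+1.
\end{equation}
If $\cD$ is a block, then either all degrees are finite, or all are equal to $+\infty$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:cone} to a nonzero morphism $U\to V$ and to a decomposition of its cone into indecomposable objects $C_i$. It shows that $V,U,U[1]$ is a path, or that $V,C_i,U[1]$ is a path for some $i$. Hence $U\rightsquigarrow V\rightsquigarrow U[1]$, which gives \eqref{equ:deg}.

Divide the indecomposable objects into three classes, according to whether the degree is $-\infty$, finite or $+\infty$. Each class is stable under $[\pm1]$, and by \eqref{equ:deg} there are no nonzero morphisms between different classes. Let $\cU$ be the class of $Y$, and $\cV$ the union of the other two. Then $\cD=\add\cU\times\add\cV$. Each factor consists of the objects having no nonzero morphism to the other, and is therefore a triangulated subcategory. If $\cD$ is a block, $\cV$ must be empty. Since $\deg Y\neq-\infty$, the assertion follows.
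\end{proof}

\subsection{The second characterization}

The degree function supplies the subcategory required in Theorem \ref{thm:A}.

\begin{thm}[{\cite[Theorem 5.1]{CR}, \cite[Section 6]{Hu}}]\label{thm:B}
For a block $\cD$, the four conditions below are equivalent.
\begin{enumerate}
\item $\cD$ is hereditary.
\item $X[1]\not\rightsquigarrow X$ for every indecomposable object $X$.
\item $X[1]\not\rightsquigarrow X$ for some indecomposable object $X$.
\item $Y\not\rightsquigarrow X$ for some indecomposable objects $X$ and $Y$.
\end{enumerate}
When they hold, there is a triangle equivalence $\Db(\cA)\to\cD$ for a hereditary abelian category $\cA$.
\end{thm}

\begin{proof}
For ``$(1)\Rightarrow(2)$'', take $\cA$ as in Theorem \ref{thm:A}(2). Each indecomposable object lies in $\cA[n]$ for exactly one $n$, and $n$ does not decrease along a path. This excludes $X[1]\rightsquigarrow X$. Since $\cD$ is nonzero, (2) implies (3), and (3) is a special case of (4).

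For ``$(4)\Rightarrow(1)$'', form the degree function of $Y$. If $Y[n]\rightsquigarrow X$ for some $n\geq0$, then $Y\rightsquigarrow Y[n]\rightsquigarrow X$, contrary to (4). So $\deg X<0$, and all degrees are finite by Lemma \ref{lem:deg}. Put
$$\cA=\add\{U\text{ indecomposable}\mid\deg U=0\}.$$
Every indecomposable object $U$ lies in $\cA[\deg U]$, and $\Hom_\cD(\cA,\cA[m])=0$ for $m<0$ by \eqref{equ:deg}. Hence $\cA$ satisfies Theorem \ref{thm:A}(2), and $\cD$ is hereditary. The last assertion is Theorem \ref{thm:tri}.
\end{proof}

A finite dimensional algebra $\Lambda$ over a field is \emph{piecewise hereditary} if there is a triangle equivalence $\Db(\Lambda\text{-mod})\simeq\Db(\cA)$ with $\cA$ hereditary abelian. We recover the following criterion from \cite[Section 5]{CR}.

\begin{cor}
A connected finite dimensional algebra $\Lambda$ is piecewise hereditary if and only if $X[1]\not\rightsquigarrow X$ for some, or equivalently every, indecomposable object $X$ of $\Db(\Lambda\text{-}\mathrm{mod})$.
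\end{cor}

\begin{proof}
Morphism spaces in $\Db(\Lambda\text{-mod})$ are finite dimensional, so the standing assumption of this section holds. In any product decomposition of this category, connectedness puts all indecomposable projective modules into the same factor. Objects of the other factor then have zero cohomology. Hence the category is a block, and Theorem \ref{thm:B} applies.
\end{proof}

\vskip 10pt

\noindent{\bf Historical Remarks}\quad The two characterizations go back to Ringel's preprint \cite{Rin} and were published in \cite{CR}. The triangle equivalence was obtained for derived categories in \cite[Proposition 4.2]{BR}, for algebraic categories in \cite{CR}, and in general in \cite{Hu}. The functor $F$ of Section 2 is the one used in \cite{CR,Hu}, and the category $\cR$ is the familiar description of $\Db(\cA)$ for hereditary $\cA$. Lemma \ref{lem:cone} takes the place of \cite[Lemmas 2.4, 4.4 and 4.5]{CR}.

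The idea of proving exactness inductively, by decomposing the middle term of a triangle and applying the octahedral axiom, is Hubery's \cite[Section 5]{Hu}. His Key Lemma needs four auxiliary triangles to be preserved, and his proof uses reformulations of the octahedral axiom which are collected in an appendix. His induction, on the amplitude of one object, reduces the problem to triangles with one term in the heart. These are then handled by a case analysis, which includes a description of all exact triangles on a morphism of the heart. Lemma \ref{lem:glue} needs two auxiliary triangles and only the usual form of the axiom. The induction on the width goes all the way down to short exact sequences, so that neither the case analysis nor that description is needed.

The heart in Theorem \ref{thm:B} is the one constructed from paths in \cite{CR,Hu}, and the product decomposition in Lemma \ref{lem:deg} is as in \cite[Lemma 4.1]{CR}. Both papers first prove that a block is connected by zigzags of paths, and then straighten the zigzags into paths. The inequality \eqref{equ:deg} allows us to bypass zigzags.

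\end{document}
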